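\documentclass[journal,10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sm}{\mathcal{S}^-}
\newcommand{\Sp}{\mathcal{S}^+}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Adversarial Classification with General Payoffs\\ and Several Attacker Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A classifier that detects attacks must work against attackers who adapt to it. Dritsoula, Loiseau and Musacchio found all Nash equilibria of this game for a single attacker whose cost of detection is constant and equal to the defender's gain. Later work allowed several attacker types but kept this equality, which makes the game equivalent to a zero-sum game.

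We drop all of these restrictions. Threshold classifiers still suffice, the attackers' equilibrium payoffs form a complete lattice, and all equilibria can be listed in polynomial time for any fixed number of types. For arbitrarily many types and a constant detection cost, the two extreme equilibria can be computed in polynomial time, whatever the defender's payoffs. Changing one detection cost from $1$ to $2$ makes this NP-hard. For general payoffs, one exact equilibrium can be found in quasi-polynomial time. Polynomial time is impossible unless the Sink-of-Verifiable-Line problem has an unexpectedly fast algorithm.
\end{abstract}

\section{Introduction}

Spam filters, fraud detectors and intrusion detection systems are classifiers whose malicious inputs are chosen by someone who wants to be misclassified. An equilibrium of the resulting game tells the defender which classifiers to use once the attackers have adapted.

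Dritsoula, Loiseau and Musacchio~\cite{DLM} solved one such game completely. They showed that the defender needs only thresholds on the attacker's reward, and they gave an algorithm that finds all equilibria. Their analysis has three restrictions: there is one type of attacker, detection costs him a constant amount, and the defender gains that same amount. Loiseau and Roussillon~\cite{LR} lifted the first two restrictions but kept the third, so that their game is again solved by a linear program (LP). The third restriction is hard to justify. What a bank gains by stopping a fraud need not be related to what the fraudster loses.

In this paper there are $m$ attacker types and $n$ feature vectors, and both sides' payoffs depend freely on the type and the vector. We assume only that detection hurts the attacker and helps the defender. With $L$ denoting the bit length of the game, our results are as follows.
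\begin{enumerate}
\item Every equilibrium is described by the vector of attackers' payoffs, and the defender needs only threshold classifiers determined by this vector. These vectors form a complete lattice. In particular, one equilibrium is best for all types at once and one is worst (Theorem~\ref{thm:structure}).
\item All equilibria can be listed in time $(nm)^{O(m)}L^{O(1)}$. The exponent must grow linearly with $m$ (Theorems~\ref{thm:alg} and~\ref{thm:lower}).
\item If the detection cost is constant, or is a type factor times a vector factor, then the best and worst equilibria can be computed in polynomial time, with $m$ part of the input. If a single cost differs from the others, this is NP-hard.
\item In every game, one exact equilibrium can be found in time $L^{O(\log^2(m+1))}$. Under a hardness assumption stated in Section~\ref{sec:lower}, no algorithm runs in time $L^{o(\log L)}$.
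\end{enumerate}

\subsection{Related Work}

\paragraph{Adversarial classification}
Early game models either compute a single round of best responses~\cite{Dalvi} or fix a family of classifiers in advance~\cite{Bruckner,Lisy}. The closest works to ours are~\cite{DLM} and~\cite{LR}, where every classifier is allowed. We take the reduction to detection probabilities from~\cite{DLM}, and the function $\pi^u$ of Section~\ref{sec:thresholds} from~\cite{LR}. Both papers solve their games through minimax duality, which is not available here.

\paragraph{Security games and markets}
General-sum payoffs are common in security games~\cite{Korzhyk}. Their Bayesian version is studied in~\cite{Li}, and its complexity is posed as a problem in~\cite{Conitzer}. There the defender has a resource budget and her payoff does not depend on the attacker's type. Our lower bounds use that dependence, so they do not address that problem. Our lattice argument follows the one for matching markets~\cite{DG}. The difference is that types use up the capacity of a vector at different rates, so mass is not conserved.

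\paragraph{Monotone fixed points}
Our algorithms reduce the game to Tarski's fixed point problem~\cite{EPRY} and to mean-payoff games. They then call recent algorithms for these problems~\cite{TarskiQP,MPG,LXF}. Extreme Tarski fixed points are NP-hard to compute~\cite{EPRY}, and linear equations with min and max are NP-hard in several settings~\cite{CLSS}. Batziou et al.~\cite{BFHS} give cryptographic evidence that finding any Tarski fixed point takes superpolynomial time. In their problem the input is an arbitrary Boolean circuit. We obtain hardness of that kind for a game given by explicit payoff tables.

Our construction uses nested search in the style of~\cite{FGMS}, together with the bit extraction and staggered sampling used in PPAD reductions~\cite{CDT}. It hides a non-monotone computation under a steep monotone term, an idea that goes back to Smale~\cite{Smale} and Berkowitz~\cite{Berkowitz}.

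Section~\ref{sec:model} defines the game and Section~\ref{sec:thresholds} characterizes its equilibria. Section~\ref{sec:analysis} gives the algorithms, Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:concl} concludes. The longer proofs are in the Appendix.

\vspace{0.05in}
\noindent\textbf{Notational Conventions:}
We write $[m]=\{1,\dots,m\}$, $z^+=\max(z,0)$, $z^-=(-z)^+$ and $[z]_a^b=\max(a,\min(z,b))$. Vectors are compared componentwise, and $\vee$ and $\wedge$ are the componentwise maximum and minimum. In statements about running time, all data are rational and written in binary.

\section{The Classification Game}\label{sec:model}

The defender observes a feature vector $v$ from a set $\V$ of size $n$. With probability $p_i>0$, it is chosen by an attacker of type $i\in[m]$. With the remaining probability $p_0$, it is drawn from a distribution $P_{\rm N}$ of normal behavior. The defender does not observe the type.

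\begin{definition}[Classification game]
Simultaneously, each type chooses a vector and the defender chooses a classifier $\chi:\V\to\{0,1\}$. If type $i$ is present and plays $v$, then he receives $R_{iv}-c_{iv}\chi(v)$ and the defender receives $-\Gamma_{iv}+d_{iv}\chi(v)$. If $v$ comes from a normal user, she receives $-c_{\rm fa}(v)\chi(v)$. Here $c_{iv},d_{iv}>0$ and $c_{\rm fa}(v)\ge0$, while $R_{iv}$ and $\Gamma_{iv}$ are arbitrary.
\end{definition}

Consider a profile of mixed strategies. Let $x_{iv}$ be the probability that type $i$ is present and plays $v$, and let $\pi_v$ be the probability that $\chi(v)=1$. Put
\[
f_v=p_0\,c_{\rm fa}(v)P_{\rm N}(v),\qquad \lambda_v=\sum_i d_{iv}x_{iv}.
\]
The defender's expected payoff is
\[
\sum_v\pi_v(\lambda_v-f_v)-\sum_{i,v}\Gamma_{iv}x_{iv}.
\]
All payoffs depend on her strategy only through $\pi$, and every $\pi\in[0,1]^{\V}$ can be realized. We therefore identify her strategy with $\pi$. A pair $x\ge0$, $\pi\in[0,1]^{\V}$ is a (Bayesian) Nash equilibrium in which type $i$ earns $u_i$ if and only if, for all $i$ and $v$,
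\begin{align}
&F_i(x):=\textstyle\sum_v x_{iv}=p_i, \tag{A}\label{A}\\
&R_{iv}-c_{iv}\pi_v\le u_i,\ \text{with equality if }x_{iv}>0, \tag{B}\label{B}\\
&\lambda_v\le f_v\quad\text{if }\pi_v<1, \tag{D1}\label{D1}\\
&\lambda_v\ge f_v\quad\text{if }\pi_v>0. \tag{D2}\label{D2}
\end{align}
We write $\E$ for the set of equilibrium payoff vectors $u$.

\subsection{Model discussion and limitations}

The game of~\cite{DLM} has $m=1$, $c_{1v}=d_{1v}=c_{\rm d}$ and constant $c_{\rm fa}$. The game of~\cite{LR} has $c_{iv}=d_{iv}$. We keep their assumptions that play is simultaneous and that the parameters are common knowledge. Our running times assume that $\V$ is listed explicitly.

New behavior appears already with two types and two vectors. Let $p_1=p_2=1/4$ and $f_1=f_2=1/2$. Let $(R_{iv},c_{iv},d_{iv})$ be $(5,4,1)$ if $v=i$ and $(4,2,3)$ otherwise. Each of the following is an equilibrium:
\begin{itemize}
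\item nothing is flagged, type $i$ plays $i$, and $u=(5,5)$;
\item $\pi=(\frac12,\frac12)$, both types mix uniformly, and $u=(3,3)$;
\item everything is flagged, type $i$ avoids $i$, and $u=(2,2)$.
\end{itemize}
These equilibria are not interchangeable, so the game is not best-response equivalent to any zero-sum game.

\section{Threshold Strategies and Equilibrium Structure}\label{sec:thresholds}

Put $\ell_i=\max_v(R_{iv}-c_{iv})$, $h_i=\max_vR_{iv}$ and $\Omega=\prod_i[\ell_i,h_i]$. For $u\in\Omega$, define
\[
s_{iv}(u)=\frac{R_{iv}-u_i}{c_{iv}},\qquad
\pi^u_v=\Big(\max_i s_{iv}(u)\Big)^+\in[0,1].
\]
Thus $\pi^u$ is the least amount of detection that holds every type $i$ to the payoff $u_i$.

\begin{definition}
A pair $(i,v)$ is \emph{tight} at $u$ if $s_{iv}(u)=\pi^u_v$. A \emph{plan at $u$} is a matrix $x\ge0$ supported on tight pairs. For such a plan, \eqref{D1} and \eqref{D2} are read with $\pi=\pi^u$. The polytope of plans satisfying \eqref{A}, \eqref{D1} and \eqref{D2} is denoted by $X(u)$.
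\end{definition}

\begin{theorem}\label{thm:structure}
In every classification game the following hold.
\begin{itemize}
\item[(i)] A pair $(x,\pi)$ is an equilibrium with payoff vector $u$ if and only if $u\in\Omega$, $x\in X(u)$, $\pi^u\le\pi\le1$, and $\pi_v=\pi^u_v$ whenever $f_v>0$.
\item[(ii)] Replacing $\pi$ by $\pi^u$ preserves the equilibrium and all payoffs. The defender realizes $\pi^u$ by drawing $t$ uniformly from $[0,1)$ and flagging $v$ if and only if $R_{iv}-t\,c_{iv}>u_i$ for some $i$.
\item[(iii)] $\E$ is a nonempty complete lattice in the componentwise order. Its least element $\underline u$ and its greatest element $\overline u$ are nondecreasing in $f$ and nonincreasing in $p$ and $d$.
\end{itemize}
\end{theorem}

In particular, the defender mixes at most $n+1$ nested classifiers. Wherever $0<\pi_v<1$, the attackers jointly imitate normal behavior, in the sense that $\sum_id_{iv}x_{iv}=f_v$.

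The proof is given at the end of the section. It splits the equilibrium conditions into two halves:
\begin{itemize}
\item $\Sm$ is the set of $u\in\Omega$ that have a plan satisfying $F(x)\ge p$ and \eqref{D1};
\item $\Sp$ is the set of $u\in\Omega$ that have a plan satisfying $F(x)\le p$ and \eqref{D2}.
\end{itemize}
At a point of $\Sm$, all attackers can hide without provoking more detection. At a point of $\Sp$, there are enough attackers to justify all the alarms. The two plans may differ.

\begin{lemma}\label{lem:farkas}
$X(u)\ne\emptyset$ if and only if $u\in\Sm\cap\Sp$.
\end{lemma}
\begin{proof}
One direction is clear. For the other, let $x$ witness $u\in\Sm$ and let $x'$ witness $u\in\Sp$. Suppose $X(u)=\emptyset$. By Farkas' lemma there are $y\in\mathbb R^m$ and $z\in\mathbb R^{\V}$ such that
\begin{itemize}
\item $y_i\le d_{iv}z_v$ on tight pairs;
\item $z_v>0$ only if $\pi^u_v<1$, and $z_v<0$ only if $\pi^u_v>0$;
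\item $\sum_ip_iy_i>\sum_vf_vz_v$.
\end{itemize}
On tight pairs we then have $y_i^+\le d_{iv}z_v^+$ and $y_i^-\ge d_{iv}z_v^-$. Hence
\begin{align*}
\textstyle\sum_ip_iy_i^+&\le\textstyle\sum_{i,v}x_{iv}d_{iv}z_v^+\le\sum_vf_vz_v^+,\\
\textstyle\sum_ip_iy_i^-&\ge\textstyle\sum_{i,v}x'_{iv}d_{iv}z_v^-\ge\sum_vf_vz_v^-.
\end{align*}
Subtracting the second line from the first gives a contradiction.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $x'$ be a plan at $u'\in\Omega$.
\begin{itemize}
\item[(a)] If $u\in\Sm$, $x'$ satisfies \eqref{D1}, and $F_i(x')\ge p_i$ whenever $u'_i>u_i$, then $u\vee u'\in\Sm$.
\item[(b)] If $u\in\Sp$, $x'$ satisfies \eqref{D2}, and $F_i(x')\le p_i$ whenever $u'_i<u_i$, then $u\wedge u'\in\Sp$.
\end{itemize}
\end{lemma}
The proof is in the Appendix.

\begin{lemma}\label{lem:sandwich}
If $a\in\Sm$, $b\in\Sp$ and $a\le b$, then $X(u)\neq\emptyset$ for some $u\in[a,b]$.
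\end{lemma}
\begin{proof}
Let $Y(u)$ be the set of plans at $u$ with $\lambda_v\le f_v$ for all $v$, and with equality when $\pi^u_v>0$. This set is convex. It is nonempty, because some type is tight at $v$ whenever $\pi^u_v>0$. The correspondence $Y$ is bounded and has a closed graph.

By Kakutani's theorem, the correspondence
\[
(u,x)\mapsto\big\{[u+F(x)-p]_a^b\big\}\times Y(u)
\]
has a fixed point. At this point $F_i(x)\ge p_i$ if $u_i>a_i$, and $F_i(x)\le p_i$ if $u_i<b_i$. Lemma~\ref{lem:glue} gives $u=a\vee u\in\Sm$ and $u=b\wedge u\in\Sp$. Now apply Lemma~\ref{lem:farkas}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
\underline{Parts (i) and (ii).} In an equilibrium, \eqref{B} gives $\pi^u\le\pi\le1$ and $u\in\Omega$. If $x_{iv}>0$, it also gives $s_{iv}(u)=\pi_v=\pi^u_v$. So if $\pi_v>\pi_v^u$, then $\lambda_v=0$, and \eqref{D2} forces $f_v=0$. Hence $x\in X(u)$, and lowering $\pi$ to $\pi^u$ changes no payoff.

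Conversely, take $u,x,\pi$ as in (i). If $\pi_v>\pi^u_v$, then $f_v=0$ and $\pi^u_v<1$, so $\lambda_v=0$. Thus \eqref{A}--\eqref{D2} hold. Finally, the classifier in (ii) flags $v$ exactly when $t<\pi^u_v$.

\underline{Part (iii).} By (i) and Lemma~\ref{lem:farkas}, $\E=\Sm\cap\Sp$. We have $h\in\Sp$, with the plan $x=0$. We have $\ell\in\Sm$, with each type placed on a vector that attains $\ell_i$.

Both sets are closed. Indeed, a convergent sequence has a subsequence along which the tight pairs and the sets $\{v:\pi^u_v<1\}$ and $\{v:\pi^u_v>0\}$ are constant. One plan serves this whole subsequence, and it also serves the limit. Together with Lemma~\ref{lem:glue}, this shows that $\Sm$ contains the supremum, and $\Sp$ the infimum, of each of its nonempty subsets.

Lemma~\ref{lem:sandwich} applied to $\max\Sm\le h$ shows that $\overline u=\max\Sm$ lies in $\E$. Likewise, $\underline u=\min\Sp$ lies in $\E$. For a nonempty $A\subseteq\E$, let $a=\sup A\in\Sm$, and let $b$ be the least point of $\Sp$ above $a$. Lemma~\ref{lem:sandwich} gives a point of $\E$ in $[a,b]$, which must be $b$. So $b$ is the least upper bound of $A$ in $\E$. Greatest lower bounds are symmetric.

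Raising $f$, or lowering $p$ or $d$, enlarges $\Sm$ and shrinks $\Sp$. This gives the last claim.
\end{proof}

\section{Nash Equilibrium Analysis}\label{sec:analysis}

We call the detection costs \emph{separable} if $c_{iv}=a_ib_v$ for some positive $a_i$ and $b_v$. This includes the constant cost of~\cite{DLM} and places no restriction on the defender's payoffs.

\begin{theorem}\label{thm:alg}
\begin{itemize}
\item[(i)] Algorithm~\ref{alg:all} finds all equilibria of any classification game in time $(nm)^{O(m)}L^{O(1)}$.
\item[(ii)] If the detection costs are separable, then equilibria with payoff vectors $\underline u$ and $\overline u$ can be computed in time $L^{O(1)}$.
\item[(iii)] In any classification game, one exact equilibrium can be computed in time $L^{O(\log^2(m+1))}$.
\end{itemize}
\end{theorem}

Parts (ii) and (iii) use the following two results from recent preprints. Nothing else in the paper depends on them.

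\begin{fact}\label{fact:mpg}
Solvability of a system of inequalities $z_i\le\max(z_j,z_k)+\beta$, with integer constants in binary, can be decided in deterministic polynomial time.
\end{fact}
This \emph{max-atom problem} is polynomial-time equivalent to solving mean-payoff games~\cite{AM,AGG}. These games can be solved in polynomial time~\cite{MPG}; see also \cite[Theorem~2]{LXF} combined with the reduction to discounted games in~\cite{ZP}.

\begin{fact}[{\cite[Theorem~1]{TarskiQP}}]\label{fact:tarski}
A fixed point of a monotone map $[N]^k\to[N]^k$, given by an oracle, can be found deterministically with $(\log N)^{O(\log^2k)}$ queries and time.
\end{fact}

\subsection{All equilibria}

\begin{algorithm}[t]
Form the hyperplanes $s_{iv}(u)=0$, $s_{iv}(u)=1$ and $s_{iv}(u)=s_{jv}(u)$, for all $v$ and $i\ne j$\;
List the relatively open faces of their arrangement\;
\For{each face $\Phi\subseteq\Omega$}{
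pick $u\in\Phi$ and test by LP whether $X(u)\ne\emptyset$\;
if so, output $\Phi$ and $X(u)$\;
}
\caption{All equilibria}\label{alg:all}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(i)]
The signs that define a face determine whether it lies in $\Omega$, which pairs are tight, and where $\pi^u_v$ equals $0$ or $1$. So $X(u)$ is constant and $\pi^u$ is affine on each face. By Theorem~\ref{thm:structure}(i), the output describes exactly the equilibria.

There are $J=O(nm^2)$ hyperplanes in $\mathbb R^m$, hence at most $(2J+1)^m$ faces. We list them by adding one hyperplane at a time and testing by LP the three extensions of each sign vector.
\end{proof}

For $m=1$ there is a closed form. Drop the index $i$ and put $w_v=f_v/d_v$. A point $u\in[\ell,h]$ lies in $\E$ if and only if
\[
\sum_{R_v>u}w_v\le p\quad\text{and}\quad\Big(u=\ell\ \text{ or }\sum_{R_v\ge u}w_v\ge p\Big).
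\]
So $\E$ is an interval, and weighted selection finds its endpoints in $O(n)$ arithmetic operations. We have $\pi^u_v=(R_v-u)^+/c_v$, and $x_v=w_v$ whenever $0<\pi^u_v<1$. For $c_v=d_v=c_{\rm d}$, this gives the threshold weights $(r_k-r_{k-1})/c_{\rm d}$ and the proportional attack distribution of \cite[Theorem~2]{DLM}.

\subsection{A monotone reformulation}

An \emph{$\epsilon$-equilibrium} is a triple $(u,\pi,x)$ with $x\ge0$ and $\pi\in[0,1]^{\V}$ that satisfies \eqref{A}--\eqref{D2} up to an additive error $\epsilon$. The premises $x_{iv}>0$, $\pi_v<1$ and $\pi_v>0$ are read exactly.

\begin{lemma}\label{lem:round}
There is $\epsilon=2^{-L^{O(1)}}$ such that any rational $\epsilon$-equilibrium $(u,\pi,x)$ can be turned into an exact equilibrium in polynomial time. If $u\ge\overline u-\epsilon$, the result can be made to have payoff vector $\overline u$. If $u\le\underline u+\epsilon$, it can be made to have payoff vector $\underline u$.
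\end{lemma}
The proof is in the Appendix.

Fix $0<\epsilon\le1$ and put $K=2/\epsilon$. For separable costs, divide the payoffs of type $i$ by $a_i$, so that $c_{iv}=b_v$. Otherwise put $b_v=1$. Let
\[
\gamma_{iv}=c_{iv}/b_v,\qquad W_v=\textstyle\sum_i\gamma_{iv}d_{iv}.
\]
We use the variables $u_i\in[\ell_i-1,h_i]$ and $q_v=-b_v\pi_v\in[-b_v,0]$, and we let the attackers respond smoothly:
\[
x_{iv}=K(R_{iv}+\gamma_{iv}q_v-u_i)^+.
\]
Define a map $G(u,q)$ by
\begin{align*}
G_i&=\frac1n\sum_v\max\{u_i,R_{iv}+\gamma_{iv}q_v\}-\frac{p_i}{nK},\\
G_v&=\sum_i\frac{\gamma_{iv}d_{iv}}{W_v}\min\Big\{q_v,\frac{u_i-R_{iv}}{\gamma_{iv}}\Big\}+\frac{f_v}{KW_v}.
\end{align*}
This map is nondecreasing in every variable, and
\begin{equation}\label{eq:G}
G_i-u_i=\frac{F_i(x)-p_i}{nK},\qquad G_v-q_v=\frac{f_v-\lambda_v}{KW_v}.
\end{equation}
Call $z=(u,q)$ \emph{$\rho$-stationary} if two conditions hold for each coordinate $k$. First, $G_k(z)\ge z_k-\rho$ unless $z_k$ is at its lower bound. Second, $G_k(z)\le z_k+\rho$ unless $z_k$ is at its upper bound.

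\begin{lemma}\label{lem:stat}
Let $\rho=\epsilon/(K\max\{n,\max_vW_v\})$. Every $\rho$-stationary point gives an $\epsilon$-equilibrium.
\end{lemma}
\begin{proof}
By \eqref{eq:G}, conditions \eqref{D1} and \eqref{D2} hold up to $\epsilon$. Also $F_i(x)\ge p_i-\epsilon$ unless $u_i=\ell_i-1$, and in that case $F_i(x)\ge K\ge p_i$. Similarly $F_i(x)\le p_i+\epsilon$ unless $u_i=h_i$, and in that case $F_i(x)=0$. So \eqref{A} holds up to $\epsilon$.

It follows that $x_{iv}\le2$. Hence $R_{iv}-c_{iv}\pi_v-u_i\le2/K=\epsilon$, and the left side is positive when $x_{iv}>0$. This gives \eqref{B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(iii)]
Take $\epsilon$ from Lemma~\ref{lem:round} and $\rho$ from Lemma~\ref{lem:stat}. Given $u$, let $q_v(u)$ be the largest $q_v\in[-b_v,0]$ with $\lambda_v\le f_v$, or $-b_v$ if there is none. The function $\lambda_v$ is continuous, piecewise linear, nondecreasing in $q_v$ and nonincreasing in $u$. So $q(u)$ is nondecreasing and can be computed in polynomial time. The coordinates $q_v$ are exactly stationary at $(u,q(u))$.

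Divide each interval $[\ell_i-1,h_i]$ into $2^{L^{O(1)}}$ equal steps of length at most $\rho$. Map a grid point $u$ to $(G_i(u,q(u)))_{i\in[m]}$, clipped to the box and rounded down to the grid. This map is monotone, and each of its fixed points gives a $\rho$-stationary point. Now apply Fact~\ref{fact:tarski} (binary search if $m=1$) and Lemmas~\ref{lem:stat} and~\ref{lem:round}.
\end{proof}

\subsection{Separable detection costs}

\begin{definition}
A \emph{circuit} is an acyclic network of rational constants and gates for min, max, addition, and multiplication by a rational constant. It is \emph{monotone} if all multipliers are positive. A \emph{shift circuit} uses only constants, min, max and addition of a constant. A \emph{fixed point} of a circuit $g$ on a box $[a,b]$ is a solution of $z=[g(z)]_a^b$.
\end{definition}

\begin{lemma}\label{lem:avg}
Given rational convex weights $\omega_1,\dots,\omega_k$ and rationals $B,\rho>0$, one can build in polynomial time a shift circuit that is within $\rho$ of $\sum_j\omega_jz_j$ on $[-B,B]^k$.
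\end{lemma}
\begin{proof}
If $|y-z|\le2\delta$, then the step
\[
(y,z)\mapsto\big(\max(y,z)-\delta/2,\ \min(y,z)+\delta/2\big)
\]
preserves $y+z$ and leaves a gap of at most $\delta$. Apply it with $\delta=B,B/2,B/4,\dots$. After $t$ steps, the first coordinate is within $B2^{-t}$ of the midpoint of the original pair. Clipping it to $[-B,B]$ does not increase the error.

If $\omega$ has $t$ binary digits, then $\omega y+(1-\omega)z$ is obtained from $t$ successive midpoints, reading the digits from last to first. Any other weight can be rounded to $t$ digits, at an error of at most $2B2^{-t}$. A combination of $k$ terms is a chain of $k-1$ combinations of two terms. Convex combinations are $1$-Lipschitz in the maximum norm, so the errors add up, and a polynomial $t$ suffices.
\end{proof}

To reach the extreme equilibria, we perturb the rewards by multiples of $\ln d_{iv}$.

\begin{lemma}\label{lem:compare}
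Let $0<\sigma\le1$ and $\eta>0$, and let $\theta_{iv}$ satisfy $d_{iv}\le e^{\theta_{iv}}\le(1+\sigma/2)d_{iv}$. Consider two games with the same $p$, the same $d$ and the same costs $c_{iv}=b_v$, such that
\[
R^1=R^2+\eta\theta,\qquad f^2=(1+\sigma)f^1.
\]
Any equilibrium payoff vectors $u^1$ and $u^2$ of the two games satisfy
\[
u_i^1-u_i^2\le\eta\ln\frac{6\max_{j,v}d_{jv}}{\sigma p_i}\quad\text{for all }i.
\]
\end{lemma}
The proof is in the Appendix.

\begin{proof}[Proof of Theorem~\ref{thm:alg}(ii)]
\underline{Step 1: one equilibrium.} All $\gamma_{iv}$ equal $1$, so $G$ is built from min, max, shifts and convex combinations. By Lemma~\ref{lem:avg}, some shift circuit $g$ is within $\rho$ of $G$ on the box. Every fixed point of $g$ is $\rho$-stationary. By Lemmas~\ref{lem:stat} and~\ref{lem:round}, it suffices to find one.

Include the clipping in $g$, and scale so that all constants are integers. Iteration from the top corner shows that the greatest fixed point $z^*$ is integral. Moreover, $z^*_k\ge\tau$ if and only if some $z$ in the box satisfies $z\le g(z)$ and $z_k\ge\tau$.

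To test this, give each gate a variable and require it to be at most the gate's operation applied to its arguments. Express all constants relative to one extra variable. Each constraint is then one or two max-atoms. Fact~\ref{fact:mpg} and binary search give $z^*$.

\underline{Step 2: the extreme equilibria.} Take $\epsilon$ from Lemma~\ref{lem:round}. Choose $\sigma\le1$ with $\sigma\max_vf_v\le\epsilon$, and compute rational $\theta_{iv}$ as in Lemma~\ref{lem:compare}. Then choose $\eta$ so that each $\eta|\theta_{iv}|$, and the bound in that lemma, are at most $\epsilon$. All these numbers have polynomial length.

Let game~1 be the given game, and solve game~2 by Step~1. The result is an $\epsilon$-equilibrium of the given game with $u\ge\overline u-\epsilon$. Lemma~\ref{lem:round} then gives $\overline u$. For $\underline u$, let game~2 be the given game and solve game~1.
\end{proof}

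\section{Lower Bounds}\label{sec:lower}

Our last theorem shows that each part of Theorem~\ref{thm:alg} is close to the limit of what is possible. Its third part refers to the following problem.

\begin{definition}[Sink-of-Verifiable-Line, SVL~\cite{BPR}]
We are given an integer $T$, a string $\xi_0\in\{0,1\}^k$, and Boolean circuits $\mathsf{Next}$ and $\mathsf{Check}$, of total size $N$. Let $\xi_{t+1}=\mathsf{Next}(\xi_t)$. We are promised that, for $t\le T$, $\mathsf{Check}(\xi,t)=1$ if and only if $\xi=\xi_t$. The task is to find $\xi_T$.
\end{definition}

\begin{theorem}\label{thm:lower}
The following hold for games in which $P_{\rm N}$ is uniform, $c_{\rm fa}$ is constant and every $c_{iv}$ is $1$ or $2$.
\begin{itemize}
\item[(i)] For each fixed $m\ge2$, the set $\E$ can consist of $\Omega(n^{\lfloor m/2\rfloor})$ isolated points.
\item[(ii)] Even if only one $c_{iv}$ equals $2$, computing $\underline u$ or $\overline u$ is NP-hard, deciding whether $|\E|=1$ is coNP-hard, and computing $|\E|$ is \#P-hard.
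\item[(iii)] SVL reduces to finding any one equilibrium, in time $2^{O(\sqrt{\log T})}N^{O(1)}$.
\end{itemize}
\end{theorem}

SVL is a standard source of cryptographic hardness for equilibrium problems~\cite{BPR,HY}. The obvious algorithm takes $T$ steps. By (iii), a polynomial-time algorithm for our game would solve SVL in time $2^{O(\sqrt{\log T})}N^{O(1)}$.

More precisely, assume that for some constant $\nu$, the instances with $N\le(\log T)^\nu$ cannot be solved in time $T^{o(1)}$. Then no algorithm finds an equilibrium in time $L^{o(\log L)}$. We assume this quantitative hardness of SVL and do not derive it from a cryptographic primitive.

\subsection{Games that solve equations}

A \emph{median system} has variables $z_1,\dots,z_m$ and equations
\[
z_i=\med(t_{i,1},\dots,t_{i,2k_i+1}).
\]
Each term is either a constant $\beta$, or has the form $\gamma z_j+\beta$ with $\gamma\in\{1,2\}$ and $j\ne i$. At least $k_i+1$ terms of equation $i$ must be constants.

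\begin{lemma}\label{lem:median}
From a median system one can build, in polynomial time, a number $\delta>0$ and a game such that $\E=\{\delta z: z\text{ solves the system}\}$. The game has one type per variable and one vector per term. Its $P_{\rm N}$ is uniform and its $c_{\rm fa}$ is constant. Its costs equal $1$, except for one cost $2$ for each term with $\gamma=2$.
\end{lemma}
The proof is in the Appendix. The idea is that types $i$ and $j$ compete for the vector of a term $\gamma z_j+\beta$, and $i$ wins it when $z_i$ is below that term. The defender cares so much more about $j$ at this vector that it can hide almost none of his mass. So $j$ influences $i$, but $i$ does not influence $j$.

\begin{corollary}\label{cor:circuit}
\begin{itemize}
\item[(a)] Let $g$ be a shift circuit extended by doubling gates $z\mapsto2z$. One can build a game as in Lemma~\ref{lem:median}, with one cost $2$ per doubling gate, whose set $\E$ corresponds bijectively to the fixed points of $g$ on a given box. A fixed point is read off from coordinates of $u/\delta$.
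\item[(b)] Finding a fixed point of any monotone circuit reduces in polynomial time to finding an equilibrium of such a game.
\end{itemize}
\end{corollary}
The proof is in the Appendix.

\subsection{Many equilibria}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Consider the median system
\begin{align*}
z_1&=\med\big(2z_2-1,\dots,2z_2-k,\ \tfrac12,\tfrac32,\dots,k+\tfrac12\big),\\
z_2&=\med(z_1,0,k+1).
\end{align*}
A solution has $z_1=z_2=z$, and $z$ must equal one of the terms of the first equation. So $z\in\{\frac12,1,\frac32,\dots,k+\frac12\}$. For each such $z$, exactly $k$ terms exceed $z$ and one equals it, so $z$ is a solution. This gives $2k+1$ solutions with $2k+4$ terms. Take $\lfloor m/2\rfloor$ independent copies, add the equation $z_m=\med(0)$ if $m$ is odd, and apply Lemma~\ref{lem:median}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Let $\varphi$ be a CNF formula in $k$ variables, with $\#\varphi$ satisfying assignments. For $z\in[0,2^k]$, put
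\[
\psi_0=z,\qquad\psi_j=|\psi_{j-1}|-2^{k-j}\quad(j=1,\dots,k).
\]
Then $|\psi_j|\le2^{k-j}$, and each step preserves the distance $\Delta(z)$ to the nearest integer. Hence $|\psi_j|\ge\Delta(z)$ and
\begin{equation}\label{eq:dist}
\Delta(z)=\min(|\psi_k|,1-|\psi_k|).
\end{equation}
The signs of $\psi_1,\dots,\psi_k$ are constant between consecutive integers. Running the recursion backward shows that each sign pattern occurs on exactly one unit interval. We read the pattern as a truth assignment.

In $\varphi$, replace the $j$th variable by $\psi_j$, negation by a change of sign, OR by max and AND by min. Call the result $\Phi(z)$, and put $H=\min(\Phi,\Delta)-1/4$. On the interval of a satisfying assignment, $H=\Delta-1/4$. Everywhere else, $H\le-1/4$. So $H$ has exactly $2\#\varphi$ zeros. The fixed points of $z+H(z)$ on $[0,2^k]$ are these zeros and $0$. The fixed points of $z-H(z)$ are these zeros and $2^k$.

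The function $H$ is built from $z$ by negation, shifts, min and max. For each intermediate value $\psi$, carry the pair $(z+\psi,z-\psi)$, starting from $(2z,0)$. Negation swaps the two entries. A shift moves them in opposite directions. A max acts as max on the first entries and as min on the second entries, and a min acts in the opposite way. Thus $z\pm H$ is computed by a shift circuit with a single doubling gate.

Corollary~\ref{cor:circuit}(a) now gives games with $|\E|=1+2\#\varphi$. For $z+H$, the greatest fixed point is positive if and only if $\varphi$ is satisfiable. For $z-H$, the least fixed point is below $2^k$ if and only if $\varphi$ is satisfiable.
\end{proof}

\subsection{One equilibrium}

\begin{lemma}\label{lem:svl}
Let $D\ge1$ and $M\ge2$ be integers with $M^D\ge T$. From an SVL instance one can build, in time $6^D(DMN)^{O(1)}$, a monotone circuit and a box such that every fixed point reveals $\xi_T$.
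\end{lemma}

The proof is in the Appendix. One variable performs a binary search for $M$ evenly spaced points of the line. To decide which way to move, it needs the solution of a line that is $M$ times shorter. Six copies of the construction for the shorter line supply this solution.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
Take $D=\lceil\sqrt{\log_2T}\rceil$ and $M=2^D$ in Lemma~\ref{lem:svl}, and apply Corollary~\ref{cor:circuit}(b).
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

The main structural conclusions of~\cite{DLM} do not need the zero-sum equivalence. For any payoffs and any number of types, the defender uses randomized thresholds and the attackers jointly imitate normal behavior. What changes is that there can be many isolated equilibria, and that the cost of computing them depends sharply on the detection costs.

Two gaps remain. For finding one equilibrium, our lower bound is conditional, and the exponent of $L$ lies between the orders $\log L$ and $\log^2L$. Any faster algorithm for Tarski's problem would improve our upper bound, but we have not shown that the two problems are equivalent. For fixed $m$, the number of polyhedra needed to describe $\E$ in the worst case lies between the orders $n^{\lfloor m/2\rfloor}$ and $n^m$.

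\appendix

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
(a) Let $x$ witness $u\in\Sm$, and put $w=u\vee u'$. Form a matrix by taking row $i$ from $x$ if $u_i\ge u'_i$, and from $x'$ otherwise. Its row sums are at least $p$.

A positive entry taken from $x$ satisfies $s_{iv}(w)=s_{iv}(u)=\pi^u_v\ge\pi^w_v$. So it is tight at $w$, and $\pi^w_v=\pi^u_v$. The same holds for $x'$ and $u'$.

Suppose that column $v$ had a positive entry from $x$ and also a positive entry from row $j$ of $x'$. Then
\[
\pi^u_v=\pi^w_v=s_{jv}(u')<s_{jv}(u)\le\pi^u_v,
\]
which is impossible. So every nonzero column is bounded by a column of one of the two plans, and that plan has detection probability $\pi^w_v$ at $v$. Hence \eqref{D1} holds at $w$.

(b) Let $x$ witness $u\in\Sp$, and put $w=u\wedge u'$. Then $\pi^w=\pi^u\vee\pi^{u'}$. Take column $v$ from $x$ if $\pi^u_v\ge\pi_v^{u'}$, and from $x'$ otherwise. The resulting matrix satisfies \eqref{D2} at $w$.

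A positive entry taken from $x$ has $s_{iv}(u)=\pi^w_v\ge s_{iv}(u')$. So $u_i\le u'_i$, and the pair is tight at $w$. A positive entry taken from $x'$ has $s_{iv}(u')=\pi^w_v>s_{iv}(u)$. So $u'_i<u_i$, and again the pair is tight at $w$. Each row therefore draws on only one plan, and its sum is at most $p_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We use a standard fact about linear systems~\cite{Schrijver}:
\begin{quote}
$(*)$ A rational system of size $S$ that can be satisfied up to a sufficiently small error $2^{-S^{O(1)}}$ is feasible.
\end{quote}
It holds because the least possible error is the value of an LP, and so is a rational number of polynomial length.

Given the $\epsilon$-equilibrium, form a linear system $\Sigma$ in new variables $(u,\pi,x)$. It contains $x\ge0$, $0\le\pi\le1$, condition \eqref{A}, the inequalities in \eqref{B}, and the following constraints:
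\begin{itemize}
\item equality in \eqref{B} if the given $x_{iv}$ is positive, and $x_{iv}=0$ otherwise;
\item $\lambda_v\le f_v$ if the given $\pi_v$ is below $1$, and $\pi_v=1$ otherwise;
\item $\lambda_v\ge f_v$ if the given $\pi_v$ is positive, and $\pi_v=0$ otherwise.
\end{itemize}
The size of $\Sigma$ is polynomial in $L$, and each of its solutions is an equilibrium. By $(*)$ it has a solution, which linear programming finds.

An equilibrium with payoff vector $\overline u$ solves its own system $\Sigma$, and $\overline u$ is the only payoff vector that maximizes $\sum_iu_i$ there. So $\overline u$ has polynomial length. If the given point has $u\ge\overline u-\epsilon$, then $(*)$ also applies to $\Sigma$ together with the constraint $u\ge\overline u$. Hence maximizing $\sum_iu_i$ over $\Sigma$ alone returns $\overline u$. The argument for $\underline u$ is symmetric.
\end{proof}

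\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Superscripts refer to the two equilibria. Put
\[
y_i=e^{(u^1_i-u^2_i)/\eta},\quad z_v=e^{b_v(\pi^2_v-\pi^1_v)/\eta},\quad Y=\textstyle\sum_ip_iy_i.
\]
By \eqref{B}, $x^1_{iv}>0$ implies $y_i\le e^{\theta_{iv}}z_v$, and $x^2_{iv}>0$ implies $y_i\ge e^{\theta_{iv}}z_v$. Summing against $x^1$ and $x^2$ gives
\[
\textstyle\sum_vz_v\lambda^2_v\le Y\le(1+\sigma/2)\sum_vz_v\lambda^1_v.
\]
If $z_v>1$, then $\pi^1_v<1$ and $\pi^2_v>0$. By \eqref{D1} and \eqref{D2}, this gives $\lambda^1_v\le\lambda^2_v/(1+\sigma)$. The remaining vectors contribute at most $\sum_v\lambda_v^1\le d_{\max}$ to the last sum, where $d_{\max}=\max_{j,v}d_{jv}$. Therefore
\[
Y\le(1+\sigma/2)\Big(\frac{Y}{1+\sigma}+d_{\max}\Big).
\]
Rearranging gives $Y\le6d_{\max}/\sigma$. The claim follows from $p_iy_i\le Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:median}]
Let $n$ be the number of terms, let $B\ge1$ bound every $|\beta|$, and put $\delta=1/(8B)$. Put $p_i=(k_i+\frac12)\kappa$, where $\kappa$ is chosen so that $\sum_ip_i=1/2$. Take $P_{\rm N}$ uniform and $c_{\rm fa}=2n\kappa$, so that $f_v=\kappa$.

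Let $v$ be the vector of a term $t_v$ of equation $i$. We call $i$ its \emph{owner}. The entries $(R,c,d)$ at $v$ are as follows.
\begin{itemize}
\item If $t_v=\beta$, the owner has $(\delta\beta,1,1)$.
\item If $t_v=\gamma z_j+\beta$, the owner has $(\gamma/2+\delta\beta,\gamma,1)$, and the \emph{source} $j$ has $(1/2,1,3n)$.
\item Every other type has $(-2,1,1)$.
\end{itemize}
Since $\ell_i\ge-9/8$, pairs of the last kind are never tight in $\Omega$. Write $u=\delta z$. For a constant term, $s_{iv}=\delta(t_v-z_i)$. For any other term,
\[
s_{jv}=\tfrac12-\delta z_j,\qquad s_{iv}-s_{jv}=\delta(t_v(z)-z_i)/\gamma .
\]

\underline{Step 1: bounds.} Let $u\in\E$. Suppose $z_i<-B$. Then at each of his constant terms, type $i$ alone is tight and $\pi^u_v>0$. By \eqref{D2}, $p_i\ge(k_i+1)\kappa$, which is false.

Suppose $z_i>B$. Then type $i$ is not tight at his constant terms, and $\pi^u_v<1/2$ wherever he is tight. By \eqref{D1}, he places at most $k_i\kappa$ as an owner and at most $\kappa/3$ as a source. This is less than $p_i$. Hence $z\in[-B,B]^m$.

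Every solution of the system also lies in this cube, because $z_i$ lies between the least and greatest constants of its equation. On the cube, every $s_{iv}$ is at most $3/4$, and $s_{jv}\ge3/8$ for a source $j$. In particular, $\delta z\in\Omega$ for every solution $z$.

\underline{Step 2: equivalence.} Let $z$ be in the cube, with $\delta z\in\Omega$. The owner $i$ is tight at $v$ exactly when $t_v(z)\ge z_i$. If this inequality is strict, he alone is tight and $\pi_v^u>0$. Let $\mu_i$ be the number of his terms with $t_v(z)\ge z_i$, and let $\mu_i'$ be the number with $t_v(z)>z_i$. Equation $i$ holds if and only if $\mu_i\ge k_i+1$ and $\mu'_i\le k_i$.

If $u\in\E$, then \eqref{D1} gives $p_i\le\mu_i\kappa+\kappa/3$, and \eqref{D2} gives $\mu'_i\kappa\le p_i$. So $z$ is a solution.

Conversely, let $z$ be a solution. Placing mass $\kappa$ on every tight owner pair shows that $u\in\Sm$. For $\Sp$, let the owner place $\kappa$ wherever $t_v(z)>z_i$, and let the source place $\kappa/(3n)$ on every other nonconstant term. The remaining vectors have $\pi^u_v=0$. Type $i$ uses at most $k_i\kappa+\kappa/3\le p_i$, so $u\in\Sp$. By Lemma~\ref{lem:farkas}, $u\in\E$.
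\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:circuit}]
(a) Let $B$ bound the absolute values of all inputs and gates on the box $[a,b]$. It can be chosen of polynomial length. Use one variable for each input and each gate, with the following right-hand sides:
\begin{itemize}
\item $\med(\beta)$ for a constant $\beta$;
\item $\med(t,-B,B)$ for a shift or a doubling $t$;
\item $\med(z_j,z_k,-B,B,B)$ for $\max(z_j,z_k)$;
\item $\med(z_j,z_k,-B,-B,B)$ for $\min(z_j,z_k)$;
\item $\med(o_k,a_k,b_k)$ for input $k$, where $o_k$ is the variable of the $k$th output gate.
\end{itemize}
In any solution the inputs lie in the box. By induction along the circuit, all gates then have their true values. So the solutions correspond to the fixed points, and Lemma~\ref{lem:median} applies.

(b) A sum $y+z$, or a positive multiple of $z$, is a power of two times a convex combination of $y$, $z$ and $0$. Replace each such gate by a circuit from Lemma~\ref{lem:avg} followed by doublings, with error at most $\epsilon\le1$. For the bound $B$ in that lemma, use a bound on the gate values that remains valid when every gate errs by $1$. It has polynomial length.

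By (a), an equilibrium gives a fixed point of the new circuit. Its values satisfy the original gate equations up to $\epsilon$. Record which argument each original min and max gate selects, including those in the clipping. With these choices, the fixed point conditions become a linear system whose size does not depend on $\epsilon$. For suitably small $\epsilon$ of polynomial length, $(*)$ shows that this system is feasible. Any of its solutions is a fixed point of the original circuit.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:svl}]
\underline{Step 1: a nested search.} Put $\xi_t=\xi_T$ for $t>T$. These points can still be verified, and $\xi_{t+1}$ can still be computed from $\xi_t$ and $t$. Identify strings with integers in $[0,2^k)$. Let $C=100\cdot2^{kM}$. A \emph{letter} is an integer $y$ with $|y|<C/2$, and a \emph{word} is a sequence of at most $D$ letters.

We assign a time $t(\theta)$ to each word $\theta$, in such a way that $t(\theta)$ and $\xi_{t(\theta)}$ can be computed from $\theta$ in polynomial time. We also assign an \emph{answer} $a(\theta)\in[0,2^{kM})$. The empty word has time $0$, and words of length $D$ have answer $0$.

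Let $\theta$ have length $j<D$ and time $t$, and put $\tau=M^{D-j-1}$. Its answer is the number whose base-$2^k$ digits, most significant first, are
\[
\xi_{t+\tau},\ \xi_{t+2\tau},\ \dots,\ \xi_{t+M\tau}.
\]
For a letter $y$, let $\zeta_1,\dots,\zeta_M$ be the digits of $y$ after clipping it to $[0,2^{kM}-1]$, and put $\zeta_0=\xi_t$. Let $l$ be the first index with $\zeta_l\ne\xi_{t+l\tau}$, or $l=M$ if there is none. We can find $l$ using $\mathsf{Check}$. The word $\theta y$ gets the time $t+(l-1)\tau$, whose point is $\zeta_{l-1}$.

If $y\notin[0,2^{kM})$, the sign of $a(\theta)-y$ is evident. Otherwise it is the sign of $\xi_{t+l\tau}-\zeta_l$. If $j+1<D$, then $\xi_{t+l\tau}$ is the last digit of $a(\theta y)$. If $j+1=D$, it is the successor of $\zeta_{l-1}$. So there is a Boolean circuit $\Psi$ of size $(DMN)^{O(1)}$ such that
\begin{equation}\label{eq:Psi}
\Psi\big(\theta y,a(\theta y)\big)=\sign\big(a(\theta)-y\big)
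\end{equation}
for all $\theta$ and $y$. The last digit of $a(\emptyset)$ is $\xi_T$.

\underline{Step 2: three facts about circuits.} Each of the following constructions takes polynomial time.

(F1) A Boolean circuit on bounded integers can be simulated by a circuit that is exact whenever each input is within $1/5$ of an integer in its range. Indeed, shift the range to $[0,2^{i+1})$. The top bit of $Z$ is then $[2(Z-2^i)+3/2]_0^1$. Subtract its contribution and repeat. Use min, max and $1-z$ for the Boolean gates. In particular, we have a rounding circuit. By \eqref{eq:dist}, we also have an exact circuit for $\Delta$ on any bounded range.

(F2) Any circuit in $z$ can be rewritten as a monotone circuit in $(z,-z)$. To do so, carry every gate value together with its negative.

(F3) If $H(Z,Z',w)$ is a monotone circuit and $Z$ is a scalar, then for some $A>0$ the function $Z+H(Z,-Z,w)/A$ has a monotone circuit. To see this, replace each value $g$ by $g+A_gZ$, with $A_g\ge0$. The input $-Z$ gets $A_g=1$ and becomes the constant $0$. The other inputs and the constants get $A_g=0$. Sums and positive multiples preserve this form. Before a min or a max, add a multiple of $Z$ to one argument so that the two coefficients agree. At the output, add $Z$ and divide by the resulting coefficient.

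\underline{Step 3: the system.} Take a tree with levels $1,\dots,D$. Each node above level $D$ has six children, indexed by an offset $e\in\{-1,0,1\}$ and a sign $\sigma\in\{+1,-1\}$. The root has sign $+1$. Each node has a variable $Z\in[-C^D,C^D]$ and an \emph{input} $\Theta$. The input is $0$ at the root, and it is $Z_{\rm parent}+e/3$ at a child with offset $e$.

Fix a node at level $j$, and let $\sigma_1,\dots,\sigma_j$ be the signs on its path from the root. At this node, a word $y_1\cdots y_l$ with $l\le j$ has the \emph{code} $\sum_{i\le l}C^{l-i}\sigma_iy_i$. A word of known length can be recovered from its code, and the code has absolute value less than $C^l$.

By (F1) and (F2), there is a monotone circuit $P$ with
\[
P(r,-r,\alpha,-\alpha)=\sigma_j\Psi(\theta y,\alpha)
\]
whenever $r$ is the code of a word $\theta y$ of length $j$ and $\alpha$ is an integer in $[0,2^{kM})$. For each offset $e$, let $r_e$ be the output of the rounding circuit on $Z+e/3$. Let $w_e^+$ and $w_e^-$ be the variables of the two children with offset $e$. Define
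\begin{align*}
\Lambda_e&=\big(\tfrac15-\Delta(Z+e/3)\big)^+,\\
\phi_e&=P(r_e,-r_e,w_e^+-Cr_e,w_e^--Cr_e)+r_e-Z,\\
H&=\textstyle\sum_e[\phi_e]_{-\Lambda_e}^{\Lambda_e}.
\end{align*}
At level $D$, the last two arguments of $P$ are replaced by $0$. By (F2), $H$ is a monotone circuit in $Z$, $-Z$ and the children's variables. Take $A$ from (F3). The new value of $Z$ is
\begin{equation}\label{eq:update}
\big[\,Z+H/A\,\big]_{C\Theta-C/4}^{C\Theta+C/4}.
\end{equation}
Together, these updates form a monotone circuit of size $6^D(DMN)^{O(1)}$.

\underline{Step 4: its fixed points.} Consider any fixed point. We prove the following claim by downward induction on $j$.
\begin{quote}
If the input of a node at level $j$ is within $1/5$ of the code $r$ of a word $\theta$ of length $j-1$, then its variable equals $Z^*=Cr+\sigma_ja(\theta)$.
\end{quote}
The clipping window in \eqref{eq:update} lies in $[Cr-0.45C,Cr+0.45C]$. So it lies in the box, and it contains $Z$. It also contains $[Cr-0.05C,Cr+0.05C]$, which has $Z^*$ in its interior. It therefore suffices to show that $H$ has the sign of $Z^*-Z$.

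Call an offset $e$ \emph{active} if $\Lambda_e>0$. Inactive offsets contribute $0$ to $H$, whatever the values of their children. Some offset is active, because one of the three points $Z+e/3$ is within $1/6$ of an integer.

Let $e$ be active. Then $r_e$ is the integer nearest to $Z+e/3$, and $|r_e-Z|<1$. Hence $r_e=Cr+\sigma_jy$ for a letter $y$, so $r_e$ is the code of $\theta y$. If $j<D$, the induction hypothesis gives $w_e^\pm=Cr_e\pm a(\theta y)$. If $j=D$, then $a(\theta y)=0$. In both cases \eqref{eq:Psi} gives
\[
\phi_e=\sign(Z^*-r_e)+r_e-Z.
\]
If $r_e=Z^*$, this equals $Z^*-Z$. Otherwise $|Z^*-r_e|\ge1>|r_e-Z|$, so both $\phi_e$ and $Z^*-Z$ have the sign of $Z^*-r_e$. Thus every active offset contributes a term with the sign of $Z^*-Z$, which proves the claim.

At the root, the claim gives $Z=a(\emptyset)$, whose last digit is $\xi_T$.
\end{proof}

\end{document}
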